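\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs,bbm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Radial Polytopes and Radial Cones]{Radial Polytopes and Radial Cones: Exact Formulas and Sharp Inequalities for All Rotationally Invariant Laws}
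\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Steigenberger computed the expected face numbers, angles and intrinsic volumes of the convex hull of independent beta-distributed points in $\R^d$. We compute these expectations for arbitrary rotationally invariant laws, which may differ from point to point. The formulas involve only one- and two-dimensional marginals, and those for faces and angles require neither a density nor a moment. For identically distributed points we deduce that every expected face number decreases when the law of the radius increases in the star order. In particular, the uniform distribution on the sphere maximizes the entire expected $f$-vector among rotationally invariant laws. We also find the sharp lower bound. For every rotationally invariant log-concave law we show that the expected $f$-vector increases with the number of points. Finally, we prove the conjecture of Kabluchko and Steigenberger on the monotonicity of the expected beta content.
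\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of main results}
Let $d\ge2$. Call a random point $X$ in $\R^d$ \emph{radial} if its law is rotationally invariant and $\P[X=0]=0$. Equivalently, $X=RU$, where $U$ is uniform on the unit sphere and the \emph{radius} $R>0$ is independent of $U$. Throughout, $n\ge d+1$, and $X_1,\dots,X_n$ are independent radial points with possibly different laws. We study the \emph{radial polytope} and the \emph{radial cone}
\[
\sP:=[X_1,\dots,X_n],\qquad \sC:=\pos(X_2-X_1,\dots,X_n-X_1).
\]
If $X_i$ has density proportional to $(1-\|x\|^2)^{\beta_i}$ on the unit ball, these are the beta polytopes and beta cones of Kabluchko and Steigenberger \cite{KS}. (The value $\beta_i=-1$ stands for the uniform law on the sphere.) We obtain
\begin{itemize}
\item formulas, without the beta assumption, for all quantities in the two main theorems of \cite[Section~1.2]{KS};
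\item sharp upper and lower bounds on $\E f_k(\sP)$ for identically distributed points, for all $n$, $d$ and $k$;
\item monotonicity of $\E f_k(\sP)$ in the radial law and, for a class containing all log-concave radial laws, in $n$;
\item a proof of the conjecture in \cite[Section~6.2]{KS}.
\end{itemize}

\subsection{A collection of results}
Let $X_j^{(1)}$ be the first coordinate of $X_j$. Let $F_j$ be its distribution function and $F_j'$ its density, which always exists. Let $X_j'\in\R^2$ consist of the first two coordinates of $X_j$. For $t>0$ and $w\in\R$ put
\[
Q_j(t,w):=\P[\|X_j'\|^2>t^2+w^2],\qquad
B_j(t,w):=\frac12Q_j(t,w)+\ii\int_0^wF_j'\bigl(\sqrt{t^2+w^2-y^2}\bigr)\dd y .
\]
Let $\mu_t(\mathrm dw):=\frac{t}{\pi(t^2+w^2)}\dd w$ be the Cauchy law. For index sets $K,I,J\subseteq[n]:=\{1,\dots,n\}$ with $K\cap I=\varnothing$ define
\[
H_{K,I}(t):=\int_\R\prod_{i\in K}Q_i(t,w)\prod_{j\in I}B_j(t,w)\,\mu_t(\mathrm dw),\qquad
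\Phi_J^\pm(t):=\prod_{j\in J}F_j(t)\pm\prod_{j\in J}(1-F_j(t)).
\]
Write $W(N,m):=2^{1-N}\sum_{l=0}^{m-1}\binom{N-1}{l}$, which is $0$ for $m\le0$. For $\#K=k\in\{1,\dots,d\}$ and an integer $m\le d$ set
\begin{equation}\label{eq:p}
p_m(K):=W(n-k,m-k+1)+\sum_{\substack{I\subseteq K^c\\ \#I=m-k}}\int_0^\infty H_{K,I}(t)\dd\Phi^+_{(K\cup I)^c}(t).
\end{equation}
Thus $p_m(K)=0$ for $m<k$. Finally, for any $i_0\in K$, let
\[
T_K:=\lin(X_i-X_{i_0}:i\in K)+\pos(X_j-X_{i_0}:j\notin K).
\]
This is the tangent cone of $\sP$ at $[X_i:i\in K]$ if that simplex is a face, and $\R^d$ otherwise. We write $\upsilon_\ell$ for conic intrinsic volumes, $V_\ell$ for intrinsic volumes, and $\kappa_\ell$ for the volume of the $\ell$-dimensional unit ball.

\begin{theorem}[Faces, angles and volumes]\label{thm:main}
Let $K\subseteq[n]$ with $1\le\#K\le d$.
\begin{itemize}
\item[(a)] The simplex $[X_i:i\in K]$ is a face of $\sP$ with probability $p_d(K)$. Hence $\E f_{k-1}(\sP)=\sum_{\#K=k}p_d(K)$ for $1\le k\le d$.
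\item[(b)] For $0\le\ell\le d-1$,
\[
\E\upsilon_\ell(T_K)=\frac{p_{\ell+1}(K)-p_{\ell-1}(K)}2,\qquad\text{and}\qquad
\E\upsilon_d(T_K)=1-\frac{p_d(K)+p_{d-1}(K)}2 .
\]
\item[(c)] Suppose that $\E\|X_i\|<\infty$ for all $i$, and let $M_i(t):=\E[X_i^{(1)};X_i^{(1)}>t]$. Then, for $1\le\ell\le d$,
\[
\E V_\ell(\sP)=\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\sum_{\#S=\ell}\int_0^\infty\prod_{i\in S}M_i(t)\dd\Phi^-_{S^c}(t).
\]
\end{itemize}
\end{theorem}

Since $\sC=T_{\{1\}}$, the theorem covers cones. Part (b) gives all $\E\upsilon_\ell(\sC)$, including the expected solid angle $\E\upsilon_d(\sC)$. Moreover,
\[
\P[\sC\ne\R^d]=p_d(\{1\}),\qquad \E f_k(\sC)=\sum_{K\ni1,\ \#K=k+1}p_d(K)\quad(0\le k\le d-1).
\]

Suppose now that all points have the same law, with radius $R$. We then drop the index $j$ and write $\sP_n^R$ for $\sP$. With $H_k(t):=\int Q^kB^{d-k}\dd\mu_t$, part (a) becomes
\begin{equation}\label{eq:iid}
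\E f_{k-1}(\sP_n^R)=\binom nkW(n-k,d-k+1)+\binom nd\binom dk\int_0^\infty H_k\dd\bigl(F^{n-d}+(1-F)^{n-d}\bigr).
\end{equation}
The number of integrations does not depend on $n$, $d$ or $k$. Even for beta laws, \eqref{eq:iid} replaces the sum over every second dimension in \cite{KS} by a single integral term.

Write $R\preceq\tilde R$ if for every $c>0$ there is $r_0\in[0,\infty]$ such that $\P[\tilde R>cr]-\P[R>r]$ is $\le0$ for $r<r_0$ and $\ge0$ for $r>r_0$. This is the crossing form of the \emph{star order}; see \cite[Chapter~4]{SS}. It expresses that $\log\tilde R$ is more spread out than $\log R$.

\begin{theorem}[Comparison and sharp bounds]\label{thm:comp}
Let $1\le k\le d$. If $R\preceq\tilde R$, then $\E f_{k-1}(\sP_n^R)\ge\E f_{k-1}(\sP_n^{\tilde R})$. For every radius $R$,
\begin{equation}\label{eq:bounds}
L_k(n):=2^{k+1-n}\sum_{m\equiv d\ (\mathrm{mod}\ 2)}\binom nm\binom{\min(m,d)}k\ \le\ \E f_{k-1}(\sP_n^R)\ \le\ \E f_{k-1}(\sP_n^{1}),
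\end{equation}
where $\sP_n^1$ is generated by uniform points on the unit sphere. The lower bound is the infimum over all $R$.
\end{theorem}

\begin{theorem}[Monotonicity in the number of points]\label{thm:mono}
Suppose that $s\mapsto\P[R>e^s]$ is log-concave on $\R$. This holds, in particular, for every rotationally invariant log-concave density. Then $\E f_{k-1}(\sP_n^R)$ is strictly increasing in $n\ge d+1$ for every $1\le k\le d$.
\end{theorem}

The \emph{beta content} $\operatorname{Cont}_\beta(P)$ of a polytope $P$ is its mass under the beta law with parameter $\beta$.

\begin{theorem}[Monotonicity of the beta content]\label{thm:conj}
For every radial polytope, $\P[x\in\sP]$ is a non-increasing function of $\|x\|>0$. If $\sP$ is contained in the unit ball a.s., then $\beta\mapsto\E\operatorname{Cont}_\beta(\sP)$ is strictly increasing on $[-1,\infty)$.
\end{theorem}

For beta polytopes the last assertion was conjectured in \cite{KS}.

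\subsection{Earlier work and the idea of the proof}
For general radial laws, Carnal \cite{Carnal} treated the plane, and Dwyer \cite{Dwyer} obtained asymptotic estimates in higher dimensions. Zhao, Tong and Huang \cite{ZTH} gave an integral formula for the expected number of facets, which is the quantity in \eqref{eq:iid} for $k=d$. In dimensions $2$ and $3$ the facet number determines the $f$-vector, and integral formulas go back to Efron \cite{Efron}.

For the whole $f$-vector in arbitrary dimension, the formulas we know concern the Gaussian, beta and beta prime families \cite{KTZ,Kab,KS}. Kabluchko and Schange \cite{KSch} continue the absorption formula of \cite{KS} analytically to obtain hyperbolic volumes, again for beta points. The function $B$ extends the distribution functions of imaginary argument used in \cite{Kab,KS}. Part (c) of Theorem~\ref{thm:main} is the easiest part. For identically distributed points it is close to the formulas of Affentranger \cite{Aff} and to the lift-zonoid formula of Aiger \cite{Aiger} in $\R^3$.

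Monotonicity in $n$ is known for uniform points in convex bodies in $\R^2$ \cite{DGGMR} and $\R^3$ \cite{Aiger}. In all dimensions it is known for facets of beta-type polytopes \cite{Bonnet}, and for all faces of Gaussian \cite{KT}, beta and beta prime polytopes \cite{KTZ}. Some hypothesis is needed in Theorem~\ref{thm:mono}: Devroye \cite{Devroye} constructed planar radial laws whose expected vertex number oscillates.

The proof in \cite{KS} uses the fact that slices of beta laws are again beta laws, which has no analogue for general radial laws. We proceed in three steps.

First, a line through the origin assigns faces to facets, as in the line shellings of Bruggesser and Mani \cite{BM}. The correction term is distribution-free by Wendel's theorem, and what remains is a problem about only $d$ points. Second, that problem is multilinear in the laws of the points, so it suffices to solve it for Gaussian points with arbitrary variances. Third, the solution is concave in each radius after a suitable reparametrization. The reason is that a random flight in $\R^{d+1}$ has non-negative density at the origin. This concavity yields Theorems~\ref{thm:comp} and~\ref{thm:mono}.

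Theorem~\ref{thm:conj} has a separate, short proof. It counts entries and exits along a ray, an idea used by Liu \cite{Liu} for simplices and by Wagner and Welzl \cite{WW}.

\begin{remark}[On what is not covered]
We do not treat variances. Nor do we extend the general $S$-functional of \cite[Section~6]{KS}, whose evaluation uses an independence property of beta laws.
\end{remark}

\section{Notation and facts from stochastic and polyhedral geometry}

A radial point gives no mass to any affine hyperplane. Hence $X_1,\dots,X_n$ are a.s.\ in general affine and linear position, and $\sP$ is simplicial. Let $\Pi_m$ be the projection onto the first $m$ coordinates. For $m\ge2$, the point $\Pi_mX_j$ is radial in $\R^m$ and has the same $F_j$, $Q_j$, $B_j$ and $M_j$ as $X_j$.

We use the following classical facts.

\smallskip\noindent\emph{Wendel's theorem} \cite{Wendel}. Consider $N$ independent symmetric random vectors in $\R^m$ that are a.s.\ in general linear position. Their positive hull differs from $\R^m$ with probability $W(N,m)$. By Pascal's rule,
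\begin{equation}\label{eq:pascal}
W(N,m+1)-W(N,m-1)=2^{1-N}\binom Nm,\qquad m\ge0 .
\end{equation}

\noindent\emph{Conic Crofton formula} \cite{AL}. Let $D\subseteq\R^d$ be a polyhedral cone that is not a linear subspace, and let $L$ be a uniform random $m$-dimensional subspace, $1\le m\le d$. Then $\P[D\cap L\ne\{0\}]=2\sum_{j\ge0}\upsilon_{d-m+1+2j}(D)$. Also, $\upsilon_j(D^\circ)=\upsilon_{d-j}(D)$ and $\sum_j\upsilon_j(D)=1$.

\smallskip\noindent\emph{Kubota's formula} \cite{SW}. For a rotationally invariant random polytope,
\[
\E V_\ell(\sP)=\binom d\ell\frac{\kappa_d}{\kappa_\ell\kappa_{d-\ell}}\,\E\Vol_\ell(\Pi_\ell\sP).
\]

\noindent\emph{Characteristic functions of spheres.} Let $\psi_m(\|y\|)$ be the characteristic function of the uniform law on the unit sphere of $\R^m$, $m\ge2$, with $\psi_m$ extended evenly to $\R$. The first coordinate of this law has density proportional to $(1-x^2)_+^{(m-3)/2}$. The standard Bessel function identities give
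\begin{equation}\label{eq:bessel}
\psi_m'(s)=-\frac sm\,\psi_{m+2}(s),\qquad \psi_m(s)=O(|s|^{-(m-1)/2})\quad(|s|\to\infty).
\end{equation}

For $S\subseteq[n]$ with $\#S=d$, let $h_S$ be the distance from $0$ to the affine hull of $(X_j)_{j\in S}$. Given these $d$ points, the remaining points all lie on the side of the origin with probability $\prod_{j\notin S}F_j(h_S)$. They all lie on the other side with probability $\prod_{j\notin S}(1-F_j(h_S))$. In particular, $S$ spans a facet with conditional probability $\Phi^+_{S^c}(h_S)$.

For a vector $e$ we write $e=\sum_{j\in S}\lambda_j^SX_j$. The notation $\lambda_I^S>0$ means that $\lambda^S_j>0$ for all $j\in I$.

\section{Explicit formula for the hyperplane through $d$ radial points}

In this section $S=[d]$, and we drop $S$ from the notation.

\subsection{The functions $Q$ and $B$}
Fix $t>0$ and let $C_j:=(\|X_j'\|^2-t^2)_+^{1/2}$. Then $Q_j(t,w)=\P[|w|<C_j]$. Conditioning on $\|X_j'\|$ gives
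\[
F_j'(s)=\pi^{-1}\E\bigl[(\|X_j'\|^2-s^2)^{-1/2};\|X_j'\|>|s|\bigr].
\]
Tonelli's theorem and an elementary integration now yield, for a.e.\ $w$,
\begin{equation}\label{eq:b}
B_j(t,w)=\E b_{C_j}(w),\qquad b_c(w):=\frac12\ind_{\{|w|<c\}}+\frac{\ii}{2\pi}\log\Bigl|\frac{w+c}{w-c}\Bigr| .
\end{equation}
Substitute $w=t\tan\theta$ and $c=t\tan\varphi$. Then $\mu_t$ becomes the uniform law on $(-\pi/2,\pi/2)$, and
\[
b_c=\frac12\ind_{\{|\theta|<\varphi\}}+\frac{\ii}{2\pi}\log\Bigl|\frac{\sin(\theta+\varphi)}{\sin(\theta-\varphi)}\Bigr| .
\]
Translation is continuous in $L^p$, so $c\mapsto b_c$ is a bounded continuous map into $L^p(\mu_t)$ for every $1\le p<\infty$. By H\"older's inequality and Fubini's theorem we conclude the following.
\begin{itemize}
\item The integral $H_{K,I}(t)$ converges absolutely.
\item For deterministic radii it is a bounded continuous function of the radii.
\item For random radii it is the expectation of that function.
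\end{itemize}
The same substitution gives
\begin{equation}\label{eq:one}
\int Q_j\dd\mu_t=\P[|X_j^{(1)}|>t].
\end{equation}

Next, $b_c(w)=\int_0^\infty e^{\ii wz}\frac{\sin cz}{\pi z}\dd z$ is the projection of $\ind_{(-c,c)}$ onto positive frequencies in $L^2(\R)$. Suppose that $\E\|X_j\|<\infty$ and that $\hat Q_j(z):=\frac1{2\pi}\int Q_j(t,w)e^{-\ii wz}\dd w$ is integrable. Taking expectations in \eqref{eq:b} then gives $B_j(t,w)=\int_0^\infty e^{\ii wz}\hat Q_j(z)\dd z$ for a.e.\ $w$. Since $\int e^{\ii ws}\mu_t(\mathrm dw)=e^{-t|s|}$, for a partition $[d]=K\sqcup I$ we obtain, under these assumptions,
\begin{equation}\label{eq:fourier}
H_{K,I}(t)=\int_{\R^K\times(0,\infty)^I}e^{-t|z_1+\dots+z_d|}\prod_{j=1}^d\hat Q_j(z_j)\dd z .
\end{equation}

\subsection{The Gaussian case}
\begin{lemma}[Gaussian hyperplanes]\label{lem:gauss}
Let $N_1,\dots,N_d,e,Z$ be independent standard Gaussian vectors in $\R^d$, and let $N$ be the matrix with columns $N_j$. Let $X_j=N_j/a_j$, where $a\in(0,\infty)^d$. Then, for every Borel cone $\Gamma\subseteq\R^d$ and every $t>0$,
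\begin{align}
\P[h>t,\ N^{-1}e\in\Gamma]&=e^{-t^2\|a\|^2/2}\,\E\bigl[e^{-t|\langle a,Z\rangle|};Z\in\Gamma\bigr],\label{eq:g1}\\
\E\bigl[|\det N|;h>t\bigr]&=e^{-t^2\|a\|^2/2}\,\E|\det N|.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
We have $1/h=\|(N^\top)^{-1}a\|$. Regard this as the definition of $h$ for arbitrary $a\neq0$. The law of $N$ is invariant under right multiplication by orthogonal matrices, so we may assume $a=(\|a\|,0,\dots,0)$.

Write $N=(N_1,A)$ and let $u$ be a unit normal to the columns of $A$. Put $\xi:=\langle N_1,u\rangle$ and $\eta:=\langle e,u\rangle$. These are independent standard normal variables, independent of $A$, and $h=|\xi|/\|a\|$. Put $x:=t\|a\|$. Now $|\det N|=|\xi|\det(A^\top A)^{1/2}$ and $\E[|\xi|;|\xi|>x]=e^{-x^2/2}\E|\xi|$, which proves \eqref{eq:g2}.

Write $N^{-1}e=(v_1,v')$. Then $v_1=\eta/\xi$ and $v'=(A^\top A)^{-1}A^\top(e-v_1N_1)$. Given $(A,\xi,\eta)$, the vector $v'/\sqrt{1+v_1^2}$ is centred Gaussian with covariance $(A^\top A)^{-1}$. So this vector is independent of $(\xi,\eta)$, and its law is rotationally invariant.

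The reciprocal of the first diagonal entry of $(A^\top A)^{-1}$ is the squared distance from one column of $A$ to the span of the other $d-2$ columns. It therefore has the $\chi^2$ law with two degrees of freedom. A rotationally invariant law is determined by its first marginal. Consequently, $v'/\sqrt{1+v_1^2}$ is distributed as $Z'/\chi$, where $Z'$ is standard Gaussian in $\R^{d-1}$ and $\chi$ is independent of $Z'$ with $\P[\chi>r]=e^{-r^2/2}$.

Write $(|\xi|,\eta\sgn\xi)=\rho(\cos\varphi,\sin\varphi)$. Here $\varphi$ is uniform on $(-\pi/2,\pi/2)$, and $\rho$ is independent of $\varphi$ with the same law as $\chi$. Multiply $(v_1,v')$ by $\chi\cos\varphi>0$. We see that $(|\xi|,N^{-1}e)$ has the law of $(\rho\cos\varphi,(\chi\sin\varphi,Z'))$, up to a positive factor in the second component. For $s>0$, the substitution $\tau=\cot\varphi$ gives
\begin{align*}
\frac{\P[\rho\cos\varphi>x,\ \chi\sin\varphi\in\mathrm ds]}{\mathrm ds}
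&=\frac1\pi\int_0^{\pi/2}e^{-\frac{x^2}{2\cos^2\varphi}}\frac{s}{\sin^2\varphi}e^{-\frac{s^2}{2\sin^2\varphi}}\dd\varphi\\
&=\frac s\pi e^{-\frac{x^2+s^2}2}\int_0^\infty e^{-\frac{s^2\tau^2}2-\frac{x^2}{2\tau^2}}\dd\tau
=\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,e^{-\frac{x^2}2-xs}.
\end{align*}
The density is even in $s$, and \eqref{eq:g1} follows.
\end{proof}

\subsection{Arbitrary radial laws}
Write $X_j=R_jU_j$, and let $U_1^*,\dots,U_d^*$ be the basis dual to $U_1,\dots,U_d$. The signs of the $\lambda_j$ do not depend on the radii, and
\begin{equation}\label{eq:dual}
\frac1h=\Bigl\|\sum_{j=1}^d\frac{U_j^*}{R_j}\Bigr\| .
\end{equation}
We shall also use that
\begin{equation}\label{eq:null}
\P\Bigl[\Bigl\|\sum_ja_jU_j^*\Bigr\|=1\Bigr]=0\qquad\text{for all }a\in[0,\infty)^d .
\end{equation}
Indeed, $y=\sum_ja_jU_j^*$ lies on the line $\{y:\langle y,U_j\rangle=a_j,\ j\ge2\}$, which is independent of $U_1$. This line meets the unit sphere in at most two points. Each of them satisfies $\langle y,U_1\rangle=a_1$ with conditional probability $0$.

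\begin{proposition}[Distance and signs]\label{prop:key}
Let $e$ be standard Gaussian and independent of $X_1,\dots,X_d$. For every partition $[d]=K\sqcup I$ and every $t>0$,
\begin{equation}\label{eq:key}
\P[h>t,\ \lambda_I>0]=H_{K,I}(t).
\end{equation}
If the points are integrable, then
\begin{equation}\label{eq:det}
\E\bigl[|\det(X_1,\dots,X_d)|;h>t\bigr]=d!\,\kappa_d\prod_{j=1}^dM_j(t).
\end{equation}
\end{proposition}

\begin{proof}
First let $X_j=N_j/a_j$ be Gaussian. Then $Q_j(t,w)=e^{-a_j^2(t^2+w^2)/2}$, so $\hat Q_j$ is $e^{-a_j^2t^2/2}$ times the density of $a_jZ_j$. The vectors $\lambda$ and $N^{-1}e$ have the same signs. Hence \eqref{eq:key} follows by comparing \eqref{eq:fourier} with \eqref{eq:g1}. Formula \eqref{eq:det} follows from \eqref{eq:g2}, because
\[
M_j(t)=\frac{e^{-a_j^2t^2/2}}{a_j\sqrt{2\pi}},\qquad
\E|\det N|=2^{d/2}\frac{\Gamma(\frac{d+1}2)}{\sqrt\pi}=\frac{d!\,\kappa_d}{(2\pi)^{d/2}} .
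\]

For either identity, let $D(r_1,\dots,r_d)$ be the difference of the two sides when the radii are deterministic. By \eqref{eq:dual}, \eqref{eq:null} and the remarks after \eqref{eq:b}, $D$ is continuous and polynomially bounded on $(0,\infty)^d$. For random radii the difference equals $\E D(R_1,\dots,R_d)$. The Gaussian case therefore says that
\[
\int_{(0,\infty)^d}D(r)\prod_{j=1}^dr_j^{d-1}e^{-a_j^2r_j^2/2}\dd r=0\qquad\text{for all }a\in(0,\infty)^d .
\]
Uniqueness of the Laplace transform in the variables $r_j^2$ gives $D=0$.
\end{proof}

\section{Results on faces, angles and volumes}

\subsection{Assigning faces to facets}
\begin{lemma}[Faces through facets]\label{lem:face}
Suppose that $X_1,\dots,X_n$ are in general affine position and that $X_1,\dots,X_n,e$ are in general linear position. Let $1\le\#K=k\le d$, and let $E_K$ be the event
\[
\lin(e,X_i:i\in K)+\pos(X_j:j\notin K)\ne\R^d .
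\]
Then, with $S=K\cup I$,
\[
\ind_{\{K\text{ spans a face}\}}=\ind_{E_K}+\frac12\sum_{\substack{I\subseteq K^c\\\#I=d-k}}\ind_{\{S\text{ spans a facet}\}}\bigl(\ind_{\{\lambda^S_I>0\}}+\ind_{\{\lambda^S_I<0\}}\bigr).
\]
\end{lemma}

\begin{proof}
For $k=d$, the event $E_K$ fails and $I=\varnothing$, so the identity is trivial. Let $k<d$. In $\R^{d+1}$ put $\hat X_j:=(X_j,1)$ and
\[
T:=\lin(\hat X_i:i\in K)+\pos(\hat X_j:j\notin K),\qquad L:=\lin\bigl((e,0),(0,1)\bigr).
\]
The event $E_K$ occurs if and only if $T+L\ne\R^{d+1}$. If $K$ does not span a face, then $T=\R^{d+1}$ and all terms vanish.

Suppose that $K$ spans a face. Then $T$ is a full-dimensional cone different from $\R^{d+1}$. Its facets are the cones
\[
T^S:=\lin(\hat X_i:i\in K)+\pos(\hat X_j:j\in I),
\]
where $S=K\cup I$ spans a facet of $\sP$. Since $(0,1)\notin\lin T^S$, the plane $L$ meets the hyperplane $\lin T^S$ transversally, in the line spanned by $\sum_{j\in S}\lambda_j^S\hat X_j$. All $\lambda_j^S$ are non-zero, and $I\neq\varnothing$. Hence $L\cap T^S\ne\{0\}$ if and only if the $\lambda_j^S$, $j\in I$, have a common sign. In that case $L\cap T^S$ is a single ray through the relative interior of $T^S$, and $L$ meets the interior of $T$. So there are two cases.

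Suppose that $L\cap T=\{0\}$. Then the sum vanishes. Also $T+L\ne\R^{d+1}$: otherwise, for an interior point $x$ of $T$, we could write $-x=y+z$ with $y\in T$ and $z\in L$, and $-z=x+y$ would be an interior point of $T$ lying in $L$. So the right-hand side equals $1$.

Suppose that $L$ meets the interior of $T$. Then $T+L=\R^{d+1}$, and $L\cap T$ is a two-dimensional cone. It contains no line, since the lineality space of $T$ is contained in every $T^S$. Its two boundary rays are precisely the non-trivial intersections $L\cap T^S$. Thus exactly two facets contribute to the sum, and the right-hand side again equals $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of (a)]
Take expectations in Lemma~\ref{lem:face}, with $e$ an independent standard Gaussian vector. Condition on $e$ and $(X_i)_{i\in K}$, and project the other points onto the orthogonal complement of their span. Wendel's theorem gives $\P[E_K]=W(n-k,d-k-1)$. (Both sides vanish for $k\ge d-1$.) By the symmetry $e\mapsto-e$, the term of $I$ has expectation $\E[\Phi^+_{S^c}(h_S);\lambda_I^S>0]$.

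Changing the signs of the points shows that $\P[\lambda_I^S>0]=2^{k-d}$. Also $\Phi^+_{S^c}(0)=2^{1-n+d}$. By Fubini's theorem and \eqref{eq:key},
\[
\E[\Phi^+_{S^c}(h_S);\lambda_I^S>0]=2^{1-n+k}+\int_0^\infty H_{K,I}(t)\dd\Phi^+_{S^c}(t).
\]
There are $\binom{n-k}{d-k}$ sets $I$. By \eqref{eq:pascal}, the constants add up to $W(n-k,d-k+1)$.
\end{proof}

\begin{proof}[Proof of (b)]
We claim that $\P[\Pi_mT_K\ne\R^m]=p_m(K)$ for $1\le m\le d$. For $m<k$ both sides vanish. For $m\ge\max(k,2)$, apply (a) to the projected points. For $m=k=1$ and $K=\{i\}$, the left-hand side is $\E\Phi^+_{K^c}(|X_i^{(1)}|)$, which equals $p_1(K)$ by \eqref{eq:one}.

Now $\Pi_mT_K\ne\R^m$ if and only if $T_K^\circ\cap\R^m\ne\{0\}$. The law of $T_K$ is rotationally invariant. Almost surely, either $T_K=\R^d$ or $T_K^\circ$ is not a subspace. The Crofton formula therefore gives
\[
p_m(K)=2\bigl(\E\upsilon_{m-1}(T_K)+\E\upsilon_{m-3}(T_K)+\cdots\bigr),
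\]
where the event $T_K=\R^d$ contributes to neither side. Take differences, and use $\sum_\ell\upsilon_\ell=1$ for the last formula.
\end{proof}

\begin{proof}[Proof of (c)]
The volume of $\sP$ is the signed sum of the volumes of the pyramids over its facets with apex $0$. The sign is positive if the other points lie on the side of the origin. Since $\Phi_{S^c}^-(0)=0$, formula \eqref{eq:det} gives
\[
\E\Vol_d(\sP)=\frac1{d!}\sum_{\#S=d}\E\bigl[|\det(X_j)_{j\in S}|\,\Phi^-_{S^c}(h_S)\bigr]
=\kappa_d\sum_{\#S=d}\int_0^\infty\prod_{i\in S}M_i\dd\Phi^-_{S^c}.
\]
The same formula holds for $\Pi_\ell\sP$ with $\ell$ in place of $d$. For $\ell=1$, the analogue of \eqref{eq:det} is the obvious identity $\E[|X_i^{(1)}|;|X_i^{(1)}|>t]=2M_i(t)$. Kubota's formula completes the proof.
\end{proof}

\begin{example}[Sylvester's problem]
If $n=d+2$, then $\sP$ is a simplex with probability $d+2-\E f_0(\sP)$. For identically distributed points, \eqref{eq:iid} gives
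\[
\P[\sP\text{ is a simplex}]=(d+2)\Bigl(2^{-d}-d(d+1)\int_0^\infty H_1\,(2F-1)\dd F\Bigr).
\]
For the standard Gaussian law in the plane, $H_1(t)=1-F(\sqrt2\,t)$, and we recover the known value $1-\frac6\pi\arcsin\frac13$. Since $L_1(d+2)=d+2-2^{1-d}$, Theorem~\ref{thm:comp} shows that the supremum of this probability over all radial laws is $2^{1-d}$.
\end{example}

\section{Concavity of the kernel}

Fix a partition $[d]=K\sqcup I$ with $K\ne\varnothing$. Let $\gamma(a):=\P[U^{(1)}>a]$. This function is a decreasing bijection from $[0,1]$ onto $[0,1/2]$, and it vanishes for $a\ge1$. Let $a(v)$ be the inverse of this bijection. Define
\[
\cH(v_1,\dots,v_d):=\P\Bigl[\Bigl\|\sum_ja(v_j)U_j^*\Bigr\|<1,\ \lambda_I>0\Bigr],\qquad v\in[0,1/2]^d .
\]
By \eqref{eq:null}, $\cH$ is continuous, and $\cH(\frac12,\dots,\frac12)=2^{-\#I}$. Since $\|\sum_ia_iU_i^*\|\ge a_j$, it vanishes if some $v_j=0$. By \eqref{eq:dual} and \eqref{eq:key},
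\begin{equation}\label{eq:HV}
H_{K,I}(t)=\E\cH(Y_1,\dots,Y_d),\qquad\text{where }Y_j:=\gamma(t/R_j)\text{ and }\E Y_j=1-F_j(t).
\end{equation}

\begin{proposition}[Separate concavity]\label{prop:concave}
The function $\cH$ is concave in each of its variables.
\end{proposition}

\begin{proof}
By continuity we may take $v\in(0,1/2)^d$. Then $\cH(v)=H_{K,I}(1)$ for the deterministic radii $r_j=1/a(v_j)>1$. Put $c_j:=(r_j^2-1)^{1/2}$, which increases with $v_j$.

If $d=2$, then $Q_j=\ind_{\{|w|<c_j\}}$, $\#I\le1$, and the imaginary part of $B_j$ is odd in $w$. By \eqref{eq:one}, $\cH=2^{1-\#I}\min(v_1,v_2)$, which is concave.

Let $d\ge3$. Relabelling the indices, it suffices to treat $v_1$. We have
\[
Q_j(1,w)=\Bigl(1-\frac{1+w^2}{r_j^2}\Bigr)_+^{(d-2)/2}=r_j^{2-d}(c_j^2-w^2)_+^{(d-2)/2}.
\]
So $\hat Q_j(z)$ is a positive multiple of $\psi_{d+1}(c_jz)$. It is integrable by \eqref{eq:bessel}, and \eqref{eq:fourier} applies.

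\smallskip\noindent\emph{Step 1: The derivative.}
Write $r=r_1$ and $c=c_1$. For $|w|\ne c$,
\[
\partial_rQ_1(1,w)=m(r)(1+w^2)\,q_c(w),
\]
where $m(r)>0$ and $q_c$ is the probability density proportional to $(c^2-w^2)_+^{(d-4)/2}$. The characteristic function of $q_c$ is $\psi_{d-1}(cz)$. Since $Q_1$ is absolutely continuous in $r$, Fubini's theorem lets us integrate this identity in $w$. From $v_1=\frac12\int Q_1\dd\mu_1$ we get $\mathrm dv_1/\mathrm dr=m(r)/(2\pi)$. Therefore
\[
\partial_{v_1}\hat Q_1(z)=(1-\partial_z^2)\,\psi_{d-1}(cz).
\]
The right-hand side is bounded by $1+c^2$, so we may differentiate \eqref{eq:fourier} under the integral sign.

Put $\sigma:=z_2+\dots+z_d$. For $\sigma\ne0$, integrating by parts twice gives
\begin{align*}
\int_\R e^{-|z+\sigma|}(1-\partial_z^2)\psi_{d-1}(cz)\dd z&=2\psi_{d-1}(c\sigma),\\
\int_0^\infty e^{-|z+\sigma|}(1-\partial_z^2)\psi_{d-1}(cz)\dd z&=2\psi_{d-1}(c\sigma)\ind_{\{\sigma<0\}}+e^{-|\sigma|}\sgn\sigma .
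\end{align*}
The last term does not depend on $c$. Hence, whether $1\in K$ or $1\in I$,
\begin{equation}\label{eq:deriv}
\partial_{v_1}\cH=A_0+A_1\int_D\psi_{d-1}(c\sigma)\prod_{j=2}^d\psi_{d+1}(c_jz_j)\dd z_2\cdots\mathrm dz_d .
\end{equation}
Here the constants $A_0\in\R$ and $A_1>0$ and the cone $D\subseteq\R^{d-1}$ do not depend on $v_1$. The integral converges absolutely.

\smallskip\noindent\emph{Step 2: The derivative is non-increasing.}
Let $c<c'$. By \eqref{eq:bessel},
\[
\psi_{d-1}(c\sigma)-\psi_{d-1}(c'\sigma)=\frac{\sigma^2}{d-1}\int_c^{c'}x\,\psi_{d+1}(x\sigma)\dd x .
\]
Use polar coordinates $(z_2,\dots,z_d)=s\omega$, with Jacobian $s^{d-2}$, and put $\sigma_\omega:=\omega_2+\dots+\omega_d$. The value of \eqref{eq:deriv} at $c$ minus its value at $c'$ is a positive multiple of
\[
\int_{D\cap\mathbb S^{d-2}}\sigma_\omega^2\int_0^\infty s^d\,\Psi_\omega(s)\dd s\dd\omega,\qquad
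\Psi_\omega(s):=\E\psi_{d+1}(\zeta\sigma_\omega s)\prod_{j=2}^d\psi_{d+1}(c_j\omega_js).
\]
Here $\zeta$ has density proportional to $x$ on $(c,c')$. This double integral converges absolutely, so the inner one does for a.e.\ $\omega$.

Now $y\mapsto\Psi_\omega(\|y\|)$ is the characteristic function of the random vector
\[
\zeta\sigma_\omega\Theta_1+\sum_{j=2}^dc_j\omega_j\Theta_j\in\R^{d+1},
\]
where the $\Theta_j$ are uniform on the unit sphere of $\R^{d+1}$ and all variables are independent. Up to a positive factor, $\int_0^\infty s^d\Psi_\omega(s)\dd s$ is the integral of this characteristic function over $\R^{d+1}$. When it converges absolutely, Fourier inversion shows that the vector has a continuous density, and that the integral is a positive multiple of the value of this density at $0$. So the inner integral is non-negative for a.e.\ $\omega$.
\end{proof}

We apply concavity through a variant of the cut criterion of Karlin and Novikoff \cite{KN}.

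\begin{lemma}[One crossing]\label{lem:cut}
Let $Y$ and $\tilde Y$ take values in $[0,1/2]$ and have positive means. Suppose that, for some $v_0\in[0,1/2]$, the function
\[
\Delta(v):=\frac{\P[\tilde Y>v]}{\E\tilde Y}-\frac{\P[Y>v]}{\E Y}
\]
is $\le0$ on $(0,v_0)$ and $\ge0$ on $(v_0,1/2)$. Then, for independent copies of these variables,
\[
\frac{\E\cH(\tilde Y_1,\dots,\tilde Y_d)}{(\E\tilde Y)^d}\le\frac{\E\cH(Y_1,\dots,Y_d)}{(\E Y)^d}.
\]
\end{lemma}

\begin{proof}
We have $\int_0^{1/2}\Delta=0$. If $v_0$ is an endpoint, then $\Delta=0$ a.e., and we may replace $v_0$ by any interior point. Let $\phi$ be continuous and concave with $\phi(0)=0$, and let $\phi'$ be its right derivative. Then
\[
\frac{\E\phi(\tilde Y)}{\E\tilde Y}-\frac{\E\phi(Y)}{\E Y}=\int_0^{1/2}\phi'\Delta=\int_0^{1/2}\bigl(\phi'(v)-\phi'(v_0)\bigr)\Delta(v)\dd v\le0 .
\]
By Proposition~\ref{prop:concave}, we may apply this to the variables of $\cH$ one at a time.
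\end{proof}

\section{Inequalities for radial polytopes}

\subsection{A normal form for the expected $f$-vector}
Let the points be identically distributed, and take $\#K=k$ in the definition of $\cH$. The function $1-F(t)=\E\gamma(t/R)$ is continuous on $[0,\infty)$ and strictly decreasing as long as it is positive. So each $g\in(0,1/2)$ equals $1-F(t)$ for a unique $t>0$. For this $t$ put
\[
\vartheta_R(g):=\frac{H_k(t)}{g^d}.
\]
By \eqref{eq:HV}, this is the normalized expectation in Lemma~\ref{lem:cut} for $Y=\gamma(t/R)$. Note that
\begin{equation}\label{eq:tail}
\P[Y>v]=\P[R>t/a(v)],\qquad 0<v<1/2,
\end{equation}
and that $1/a(v)$ is increasing in $v$.

Define $\varrho_n(g):=(n-d)\binom ndg^d\bigl((1-g)^{n-d-1}-g^{n-d-1}\bigr)$, which is non-negative on $(0,1/2)$. Differentiation shows that
\begin{equation}\label{eq:rho}
\int_0^x\varrho_n(g)\dd g=\P[\Bin(n,x)\ge d+1]-\binom{n-1}dx^n .
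\end{equation}
At $x=1/2$ this equals $1-W(n,d+1)$. Iterating \eqref{eq:pascal} and using $\binom nk\binom{n-k}{m-k}=\binom nm\binom mk$, we get
\[
\binom nkW(n-k,d-k+1)+2^k\binom dk\bigl(1-W(n,d+1)\bigr)=L_k(n).
\]
The first summand produces the terms $m\le d$ in \eqref{eq:bounds}, and the second those with $m>d$. The substitution $g=1-F(t)$ in \eqref{eq:iid} now gives
\begin{equation}\label{eq:normal}
\E f_{k-1}(\sP_n^R)=L_k(n)+\binom dk\int_0^{1/2}\bigl(\vartheta_R(g)-2^k\bigr)\varrho_n(g)\dd g .
\end{equation}

\subsection{Comparison of radial laws}
\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $R\preceq\tilde R$ and fix $g\in(0,1/2)$. Let $t$ and $\tilde t$ be the levels that correspond to $g$ for the two laws. The variables $Y=\gamma(t/R)$ and $\tilde Y=\gamma(\tilde t/\tilde R)$ both have mean $g$. By \eqref{eq:tail} and the definition of $\preceq$ with $c=\tilde t/t$, Lemma~\ref{lem:cut} applies. Thus $\vartheta_{\tilde R}\le\vartheta_R$, and \eqref{eq:normal} gives the comparison. The constant radius satisfies $1\preceq R$ for every $R$ (take $r_0=1$), which gives the upper bound.

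Next apply Lemma~\ref{lem:cut} with $\tilde Y\equiv1/2$, for which $\Delta$ is non-decreasing. It yields
\begin{equation}\label{eq:lower}
\vartheta_R(g)\ge2^d\,\cH(\tfrac12,\dots,\tfrac12)=2^k,
\end{equation}
and hence the lower bound.

For sharpness let $R=e^{sZ}$, with $Z$ standard normal and $s\to\infty$. For every $\delta>0$, the probability $\P[\delta<\gamma(t/R)<\frac12-\delta]$ tends to $0$ uniformly in $t$. So, for fixed $g$, the variable $Y$ converges in law to a variable that equals $1/2$ with probability $2g$ and $0$ otherwise. Since $\cH$ is continuous, $\vartheta_R(g)\to2^k$. As $\vartheta_R(g)\le g^{-d}$, dominated convergence in \eqref{eq:normal} completes the proof.
\end{proof}

\begin{corollary}[Examples of comparisons]
Fix $n\ge d+1$ and $0\le k\le d-1$, and let the points be identically distributed.
\begin{itemize}
\item[(i)] Among rotationally invariant log-concave densities, $\E f_k$ is maximized by the uniform density on a ball and minimized by the density proportional to $e^{-\|x\|}$.
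\item[(ii)] For beta polytopes, $\E f_k$ is non-increasing in $\beta\ge-1$.
\item[(iii)] For the density proportional to $(1+\kappa\|x\|^2)^{-(d+1)/2}$ on the unit ball, $\E f_k$ is non-increasing in $\kappa>-1$.
\end{itemize}
\end{corollary}

The laws in (iii) are the uniform laws on hyperbolic balls ($\kappa<0$) and on spherical caps ($\kappa>0$), written in projective coordinates.

\begin{proof}
Suppose that the set where the density of $R$ exceeds that of $\tilde R/c$ is an interval. Then $\P[\tilde R>cr]-\P[R>r]$ first decreases, then increases, then decreases, in the weak sense. It vanishes at $0$ and at $\infty$, so the crossing condition holds for this $c$.

In (i), a log-concave radial density is non-increasing along rays, and its logarithm plus a multiple of $\|x\|$ is concave along rays. These two facts give the interval property for the comparisons with the ball and with $e^{-\|x\|}$, respectively.

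In (ii) and (iii), let $\tilde R$ correspond to the larger parameter. The case $\beta=-1$ is the upper bound in \eqref{eq:bounds}, so assume $\beta>-1$. The likelihood ratio is monotone, so $\tilde R$ is stochastically smaller than $R$. This settles $c\ge1$, with $r_0=\infty$.

Let $c<1$ and $x=r^2\in(0,1)$. In (ii), the derivative in $x$ of the logarithm of the density ratio has the sign of $\tilde\beta c^2-\beta-c^2(\tilde\beta-\beta)x$, which decreases in $x$. In (iii), the ratio is proportional to a power of $(1+\tilde\kappa c^2x)/(1+\kappa x)$, which is monotone. In both cases the interval property holds.
\end{proof}

\subsection{Monotonicity in the number of points}
\begin{proof}[Proof of Theorem~\ref{thm:mono}]
For a log-concave radial density $e^{-\phi(\|x\|)}$, the function $\phi$ is convex and non-decreasing. So $\log R$ has a log-concave density, proportional to $e^{ds-\phi(e^s)}$, and hence a log-concave tail. This justifies the second sentence of the theorem.

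Let $0<t<t'$ with $F(t')<1$. By hypothesis, $\P[R>t'r]/\P[R>tr]$ is non-increasing in $r$ wherever the denominator is positive. By \eqref{eq:tail}, Lemma~\ref{lem:cut} applies to $Y=\gamma(t'/R)$ and $\tilde Y=\gamma(t/R)$. Hence $\vartheta_R$ is non-increasing in $g$.

By \eqref{eq:lower}, $\vartheta_R-2^k$ is also non-negative. It is therefore a.e.\ a non-negative mixture of indicators of intervals $(0,x)$ with $x\le1/2$. By \eqref{eq:rho}, for such $x$,
\[
\int_0^x(\varrho_{n+1}-\varrho_n)\dd g=\binom ndx^{d+1}\bigl((1-x)^{n-d}-x^{n-d}\bigr)+\binom{n-1}dx^n\ge0 .
\]
So the integral in \eqref{eq:normal} is non-decreasing in $n$.

It remains to treat $L_k(n)$. Let $b_n$ be the number of heads in the first $n-1$ tosses of a fair coin. Let $m_n$ be $b_n$ rounded up to the nearest integer with the parity of $d$. By Pascal's rule,
\[
L_k(n)=2^k\,\E\binom{\min(m_n,d)}k .
\]
We always have $m_{n+1}\ge m_n$. With positive probability $b_n=d-2$ and $b_{n+1}=d-1$, in which case $m_n=d-2$ and $m_{n+1}=d$. Hence $L_k(n+1)>L_k(n)$.
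\end{proof}

\subsection{Expected beta content}
\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Here the laws of the points may again differ. Fix a unit vector $e$ and $r>0$. The ray $\{se:s>0\}$ a.s.\ meets $[X_j:j\in S]$, $\#S=d$, if and only if $\lambda_S^S>0$. It does so at distance $r_S:=1/\sum_{j\in S}\lambda_j^S$ from the origin.

Almost surely $re\notin\partial\sP$, and the ray meets $\partial\sP$ only transversally, in relative interiors of facets. So $\ind_{\{re\in\sP\}}$ is the number of times the ray leaves $\sP$ beyond $re$, minus the number of times it enters $\sP$ beyond $re$. A crossing of $[X_j:j\in S]$ is an exit exactly when all other points lie on the side of the origin. It is an entry exactly when they all lie on the other side. Therefore
\begin{equation}\label{eq:abs}
\P[re\in\sP]=\sum_{\#S=d}\E\bigl[\Phi^-_{S^c}(h_S);\ \lambda_S^S>0,\ r_S>r\bigr].
\end{equation}
Since $F_j(t)>1/2$ for $t>0$, we have $\Phi^-_{S^c}(h_S)>0$ a.s. So \eqref{eq:abs} is non-increasing in $r$.

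Let $\Xi_\beta(r)$ be the beta mass of the open ball of radius $r$. Integrating \eqref{eq:abs} gives
\[
\E\operatorname{Cont}_\beta(\sP)=\sum_{\#S=d}\E\bigl[\Phi^-_{S^c}(h_S)\,\Xi_\beta(r_S);\ \lambda_S^S>0\bigr].
\]
The event $\{\lambda_S^S>0\}$ has probability $2^{-d}$. If $\sP$ lies in the unit ball, then $0<r_S<1$ on this event. For $0<r<1$, the function $\beta\mapsto\Xi_\beta(r)$ is strictly increasing, because the likelihood ratio of two beta laws is strictly monotone in the radius, and $\Xi_{-1}(r)=0$. The claim follows.
\end{proof}

\end{document}
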